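\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tT}{\widetilde\Theta}

\title{Optimal learning from overlapping data providers\\ under a minimum mass condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data on a population often come from several providers, each of which covers only part of it. The overlaps between the providers allow the whole distribution to be recovered, but the number of observations needed depends strongly on how they overlap. For a distribution on $n$ points, this number is known to range from about $n/\eps^2$ to about $n^2/\eps^2$, where $\eps$ is the total variation error. Matching bounds have been available only for special families of providers. We determine the rate for every family, provided that the positive masses are at least of order $1/n$; the support need not be known. Up to logarithmic factors the rate is $\kappa/\eps^2$, where $\kappa$ measures how well the domain can be split into blocks that no provider compares often. The result holds at all small accuracies, including constant ones, and the rate is attained by an adaptive polynomial-time learner. For a general minimum mass $\tau$, our bounds differ by logarithmic factors and an additive term $1/(\tau\eps^2)$. We obtain a necessary and sufficient condition for a nearly linear rate. We also show that it is NP-hard to tell a nearly linear family from a nearly quadratic one.
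\end{abstract}

\section{Introduction}

Suppose that $p$ is an unknown distribution on $[n]=\{1,\dots,n\}$ and that $\cS$ is a known family of subsets of $[n]$. Each $S\in\cS$ represents a data provider. A query to $S$ returns an independent observation from
\begin{equation}\label{model}
p(x\mid S)=\frac{p_x}{p(S)},\qquad x\in S,
\end{equation}
or a failure symbol if $p(S)=0$. The learner chooses its queries adaptively and must estimate $p$ in total variation. This problem was formulated by Kleinberg, Saberi, Tan and Velegkas \citep{KSTV}.

Model \eqref{model} is the selection bias model of Vardi \citep{Vardi} with indicator weights. For a fixed collection of samples, the large-sample theory of the nonparametric maximum likelihood estimator is given in \citep{GVW}. The model is also the Luce choice rule \citep{Luce} on a restricted collection of menus. Minimax rates for pairwise comparisons on a given graph, with bounded parameters, are studied in \citep{Shah}. When every subset may be queried, we have the conditional sampling model of \citep{CRS,CFGM}, in which nearly linear algorithms for the choice probabilities are known \citep{Chi}.

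Much less is known for an arbitrary family $\cS$. It is shown in \citep{KSTV} that uniform learning is possible exactly when every two points lie in a common provider. In that case the sample complexity lies between $n/\eps^2$ and $n^2/\eps^2$ up to logarithmic factors, and every intermediate exponent occurs. The same paper asks which properties of $\cS$ lead to better rates and gives one sufficient condition for a nearly linear rate, called hierarchical comparability. These results leave the rate of a general family undetermined within a factor of $n$.

We close this gap for distributions whose positive masses are at least of order $1/n$, a class familiar from support size estimation \citep{WY}. The providers may have any number, sizes and overlaps. The answer is given by a single index of $\cS$, defined through partitions of the domain.

Section~\ref{sec:problem} defines the index and outlines the learner. Section~\ref{sec:main} states the bounds, and Section~\ref{sec:examples} applies them to three kinds of families. Section~\ref{sec:comparison} treats computation and explains what remains open without a minimum mass. All proofs are in Appendices~\ref{app:main} and~\ref{app:examples}.

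\section{Research problem and proposed approach}\label{sec:problem}

For $\tau>0$, let
\[
\cP_\tau=\{p:\ p_x=0\text{ or }p_x\ge\tau\text{ for every }x\in[n]\}.
\]
This class contains, for example, the frequency distribution of any population with at most $1/\tau$ units. Let $N_\tau(\cS,\eps)$ be the smallest number of queries with which some learner has total variation error at most $\eps$, with probability at least $2/3$, for every $p\in\cP_\tau$.

For a nonnegative vector $w$, write $w(A)=\sum_{x\in A}w_x$ and $w(A\mid S)=w(A\cap S)/w(S)$. Given a partition $\cA=(A_1,\dots,A_k)$ of $[n]$, we call
\[
1-\sum_{a=1}^k w(A_a\mid S)^2
\]
the \emph{crossing probability} of $S$. It is the chance that two independent draws from $w(\cdot\mid S)$ fall in different blocks. Let $\theta(w,\cA)$ be its maximum over all $S\in\cS$ with $w(S)>0$. The \emph{partition index} of $\cS$ is
\begin{equation}\label{kappa}
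\kappa=\kappa_\tau(\cS)=\sup\Big\{\frac{k}{\theta(\pi,\cA)}:\ \pi\in\cP_{2\tau},\ k\ge2,\ \pi(A_a)\ge\frac1{2k}\text{ for all }a\Big\}.
\end{equation}
To learn $\pi$ we must learn the masses of the $k$ blocks, and one query carries information of order at most $\theta(\pi,\cA)$ about them. This explains the lower bound. The main task is to show that there is no other obstacle.

Our learner maintains clusters within which the ratios $p_x/p_y$ are known. It merges them in logarithmically many rounds, and \eqref{kappa} supplies providers that compare many clusters at once. Multiplying estimated ratios along a tree is a familiar device \citep{KSTV,Chi}. Three further difficulties arise for a general family.

First, errors could grow by a constant factor in each round, which would cost a power of $n$. We therefore keep, for each point, a path of comparisons to the centre of its cluster, and we measure a few of these paths again whenever the cluster is merged. The cost of a path grows no faster than the number of clusters falls, and the errors only add up.

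Second, a provider may be dominated by points outside the clusters being compared. We learn such dominating parts separately and use them as common references. Their cost is charged to their mass.

Third, choosing a provider requires a guess of $p$. We show that a failed comparison exposes points whose guessed mass is too large. The guess is then corrected by reweighting, in the spirit of Clarkson \citep{Clarkson}.

\section{Properties of $\kappa$ and the sample complexity}\label{sec:main}

We work under the following conditions.

\medskip\noindent{\bf Conditions:}
\begin{enumerate}[(i)]
\item $n\ge2$, and every two points of $[n]$ lie in a common member of $\cS$;
\item $p\in\cP_\tau$ for a known $\tau\le1/(8n)$;
\item $0<\eps\le1/240$.
\end{enumerate}

Condition (i) cannot be dropped: if $x$ and $y$ share no provider, all distributions with support $\{x,y\}$ look alike. Condition (ii) allows zero masses in unknown positions, as well as masses of constant order.

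Throughout, $c$ and $C$ denote positive absolute constants. We put $L=\lceil C_0\log\{1/(\tau\eps)\}\rceil$ for a sufficiently large absolute constant $C_0$. The symbols $\tO$ and $\tT$ hide fixed powers of $L$.

\subsection{The partition index}

The uniform distribution with singleton blocks shows that $\kappa\ge n$. Definition \eqref{kappa} involves only blocks of mass at least $1/(2k)$, but it also controls lighter blocks.

\begin{lem}\label{lem:scale}
Assume Condition (i) and $\tau\le 1/(8n)$. Let $w$ be a distribution whose positive masses are at least $\tau/3$. Let $\cA$ be a partition into $k\ge2$ blocks with $w(A_a)\ge\eta/k$ for all $a$, where $0<\eta\le1$. Then
\[
\theta(w,\cA)\ge\frac{k\eta^2}{784\,\kappa}.
\]
\end{lem}

The factor $\eta^2$ is what allows one index to serve all accuracies. A part of the domain with mass $\eta$ may be $\eta^{-2}$ times harder to learn, but it needs only relative accuracy $\eps/\eta$.

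\subsection{Bounds on the sample complexity}

The lower bound follows from Assouad's method.

\begin{lem}\label{lem:lower}
Under Conditions (i) to (iii), $N_\tau(\cS,\eps)\ge c\kappa/\eps^2$.
\end{lem}

The next lemma is the main step of the upper bound. It starts from an arbitrary guess $u$ of $p$. Except on a set of small $u$-weight, it either estimates the mass of a point or shows that the point is far from being the most underestimated one.

\begin{lem}\label{lem:pass}
Assume Conditions (i) to (iii). Let $x_0$ be a known point with $p_{x_0}>0$. Let $u$ be a known vector with $u_x\ge\tau$ for all $x$ and $u([n])\le1$, and let $D=\max_xp_x/u_x$, which is unknown. Let $\eta\in[\eps,1/2]$ and $\delta\in[\eps/10,1/10]$. There is a procedure that, with probability at least $1-L^{-3}$, makes
\[
\tO\big\{(\kappa/\eta^2+1/\tau)/\delta^2\big\}
\]
queries and splits $[n]$ into sets $G$, $F$ and $R$ such that
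\begin{enumerate}[(a)]
\item for each $x\in G$, it estimates $p_x/p_{x_0}$ within a factor $e^{\pm\delta}$;
\item $p_x\le Du_x/100$ for each $x\in F$;
\item $u(R)\le\eta$.
\end{enumerate}
\end{lem}

Repeating this procedure first removes the need for a good guess and then delivers the required accuracy.

\begin{thm}\label{thm:main}
Under Conditions (i) to (iii),
\[
\frac{c\,\kappa_\tau(\cS)}{\eps^2}\ \le\ N_\tau(\cS,\eps)\ \le\ C\,\frac{\kappa_\tau(\cS)+1/\tau}{\eps^2}\,\log^C\frac1{\tau\eps}.
\]
In particular, if $1/\tau=\tO(n)$, then for every family $\cS$,
\[
N_\tau(\cS,\eps)=\tT\{\kappa_\tau(\cS)/\eps^2\}.
\]
The same holds for smaller $\tau$ whenever $1/\tau=\tO\{\kappa_\tau(\cS)\}$.
\end{thm}

When $1/\tau=\tO(n)$, the rate is therefore nearly linear if and only if $\kappa=\tO(n)$. In words, for every admissible distribution and partition into $k$ blocks, some provider must have crossing probability at least $k/n$, up to logarithmic factors.

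\section{Examples of provider families}\label{sec:examples}

\subsection{Families with bounded redundancy}

We say that $\cS$ has \emph{redundancy at most $r$} if, for each $x$, some subfamily of providers containing $x$ covers every other point at least once and at most $r$ times. Under Condition (i), we can always take $r=n-1$.

\begin{prop}\label{prop:redundancy}
If $\cS$ has redundancy at most $r$ and $\tau\le 1/(8n)$, then $\kappa_\tau(\cS)\le24rn$.
\end{prop}

The case $r=1$ includes ordinary sampling and pairwise comparisons. It also includes every family in which each pair of points lies in exactly one provider, such as the lines of a finite projective space. For $\tau$ of order $1/n$, all these families have rate $\tT(n/\eps^2)$.

\subsection{A family whose rate depends on the minimum mass}

Let $n$ be a multiple of $4$, and split $[n]$ into equal halves $X$ and $Z$. Take as providers all pairs that meet $Z$, and all sets $\{x,x'\}\cup Z'$ with $x,x'\in X$, $Z'\subset Z$ and $|Z'|=n/4$.

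\begin{prop}\label{prop:tau}
For this family and $n^{-3/2}\le\tau\le1/(8n)$,
\[
1/(32\tau)\le\kappa_\tau(\cS)\le C\tau^{-1}\log n.
\]
\end{prop}

Theorem~\ref{thm:main} is thus sharp over this whole range, and the rate is $\tT\{1/(\tau\eps^2)\}$. Points of very small mass can change the exponent of $n$.

\subsection{Families built from a graph}

Let $H$ be a graph on $n-1$ vertices with independence number $\iota(H)$, and add one more point $o$. Take as providers the edges of $H$ and all triples that contain $o$.

\begin{prop}\label{prop:graph}
For this family and $\tau=1/(8n)$,
\[
\iota(H)^2/4\le\kappa_\tau(\cS)\le C\,\iota(H)\,n\log n.
\]
\end{prop}

When $H$ has no edges, every provider contains the common point $o$. This is the mechanism behind the quadratic lower bound in \citep{KSTV}.

\section{Computational property and comparison}\label{sec:comparison}

The learner of Theorem~\ref{thm:main} chooses providers by scanning $\cS$, and its running time is polynomial in $|\cS|$, $1/\tau$ and $1/\eps$. It needs $\kappa$ only to impose a deterministic cap on its number of queries. Predicting that number is much harder. Zuckerman \citep{Zuckerman} showed that, for each $\gamma>0$, it is NP-hard to distinguish $n$-vertex graphs with $\iota\le n^\gamma$ from those with $\iota\ge n^{1-\gamma}$. Proposition~\ref{prop:graph} and Theorem~\ref{thm:main} therefore give the following.

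\begin{cor}
Fix $\eps\le1/240$ and $0<\gamma<1/2$, and let $\tau=1/(8n)$. It is NP-hard to distinguish families with $N_\tau(\cS,\eps)\le n^{1+\gamma}$ from families with $N_\tau(\cS,\eps)\ge n^{2-\gamma}$.
\end{cor}

Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable condition characterizes the nearly linear families.

Our results differ from those of \citep{KSTV} in two respects that limit their scope. First, the upper bounds there hold for all distributions, whereas ours requires Condition (ii). Lemma~\ref{lem:lower} remains a lower bound for the unrestricted class, for every $\tau\le 1/(8n)$, but we do not determine the rate for that class. Proposition~\ref{prop:tau} shows that it can exceed the rate for $\tau=1/(8n)$ by a power of $n$. Second, \citep{KSTV} mentions the failure symbol but mainly lets a provider of zero mass return a uniform point. Our lower bound holds under either convention. Our upper bound uses the failure symbol, because it treats every observed point as having positive mass. We have not tried to optimize the logarithmic factors.

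\appendix

\section{Proofs of the main results}\label{app:main}

\subsection{Proof of Lemma \ref{lem:scale}}

Define
\[
\pi_x=2\tau\,\mathbf 1(w_x>0)+\frac1{2k}\sum_{a=1}^kw(x\mid A_a)+\lambda w_x,
\]
where $\lambda$ makes $\pi$ a distribution. Since $2\tau n\le1/4$, we have $\lambda\in[1/4,1/2]$. The pair $(\pi,\cA)$ is admissible in \eqref{kappa}, and
\[
w_x/4\le\pi_x\le\{6+1/(2\eta)+1/2\}w_x\le7w_x/\eta.
\]
Hence $\pi(x\mid S)\le(28/\eta)\,w(x\mid S)$. The crossing probability is the sum of $\pi(x\mid S)\pi(y\mid S)$ over pairs in different blocks. Therefore
\[
k/\kappa\le\theta(\pi,\cA)\le784\,\eta^{-2}\theta(w,\cA).\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:lower}}

Fix $(\pi,\cA)$ admissible in \eqref{kappa}. Write $\theta=\theta(\pi,\cA)$, $m=\lfloor k/2\rfloor\ge k/3$, $\delta=120\eps\le1/2$ and $\beta=\delta/(2k)$. For $\sigma\in\{-1,1\}^m$, obtain $p^\sigma$ from $\pi$ by moving mass $\sigma_j\beta$ from $A_{2j}$ to $A_{2j-1}$ for each $j$, keeping the proportions within each block. Then $|p^\sigma_x-\pi_x|\le\delta\pi_x$, so $p^\sigma\in\cP_\tau$.

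Suppose that a learner with $N$ queries succeeds on $\cP_\tau$. Estimate $\sigma_j$ by the sign of $\hat p(A_{2j-1})-\pi(A_{2j-1})$. Each wrong sign contributes at least $\beta$ to $\|\hat p-p^\sigma\|_1$. When the learner succeeds, at most $2\eps/\beta\le m/10$ signs are wrong. The expected number of wrong signs is therefore at most $0.4m$.

Let $\sigma^j$ be $\sigma$ with its $j$th sign reversed. Fix $S$ with $\pi(S)>0$, and put $Q=p^\sigma(\cdot\mid S)$ and $Q_j=p^{\sigma^j}(\cdot\mid S)$. Then $Q_j\propto e^{g_j}Q$, where $g_j$ is constant on blocks, vanishes outside $A_{2j-1}\cup A_{2j}$, and satisfies $|g_j|\le3\delta$. Since $e^t\le1+t+2t^2$ for $t\le3$,
\[
\mathrm{KL}(Q\,\|\,Q_j)=\log E_Q\exp(g_j-E_Qg_j)\le2\operatorname{Var}_Q(g_j)=E\{g_j(X)-g_j(X')\}^2,
\]
where $X$ and $X'$ are independent draws from $Q$. The last difference vanishes if $X$ and $X'$ are in the same block, and otherwise it is nonzero for at most two values of $j$. Also $Q\le3\pi(\cdot\mid S)$. Thus
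\[
\sum_j\mathrm{KL}(Q\,\|\,Q_j)\le2(6\delta)^2\cdot9\theta=648\delta^2\theta.
\]

Let $P_\sigma$ be the law of the whole transcript. The chain rule gives $\sum_j\mathrm{KL}(P_\sigma\|P_{\sigma^j})\le648N\delta^2\theta$. For uniform $\sigma$, Assouad's lemma \citep[Section 2.7]{Tsybakov} bounds the expected number of wrong signs below by
\[
\frac12\sum_j\{1-E_\sigma d_{\mathrm{TV}}(P_\sigma,P_{\sigma^j})\}.
\]
By the inequalities of Pinsker and Jensen, this is at least $(m/2)\{1-(324N\delta^2\theta/m)^{1/2}\}$. Comparison with $0.4m$ gives $N\ge ck/(\theta\eps^2)$. Taking the supremum over $(\pi,\cA)$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:pass}}

Put $\alpha=\delta/L^3$. We say that an estimate of a positive number has \emph{error} $e$ if it is within a factor $\exp(\pm e)$ of that number. Errors add under products and ratios, and they do not increase under sums. To \emph{flag} a point is to put it in $F$.

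We use the following consequence of the Chernoff bound. With $\tO\{1/(s\alpha^2)\}$ queries to $S$, we can estimate any specified $p(A\mid S)\ge s$ with error $\alpha/2$. With $\tO(1/s)$ queries, we can certify one of the statements $p(A\mid S)\le2s$ and $p(A\mid S)\ge s$. Each estimate, certificate and bound on a sampling time used below fails with conditional probability at most $e^{-L}$, given the past. Their number is polynomial in $L/(\tau\eps)$. For large $C_0$, all of them are therefore correct with probability at least $1-L^{-3}$. We argue on this event.

\subsubsection*{Selecting a provider}

Let $w$ be a nonnegative vector with total at most $3$ and positive entries at least $\tau$. Let $B_1,\dots,B_k$ be disjoint sets with $k\ge2$ and $w(B_a)\ge\eta/(L^3k)$, and let $B_0$ be the rest of $[n]$. Choose $S$ with the largest crossing probability for $(B_0,\dots,B_k)$.

Merging $B_0$ with $B_1$ cannot increase a crossing probability. Lemma~\ref{lem:scale}, applied to the normalized $w$, thus shows that the crossing probability of $S$ is at least $ck\eta^2/(L^6\kappa)$. It is also at most $2\sum_{a\ge1}w(B_a\mid S)$. Sort the terms of this sum in decreasing order, and choose $m$ to maximize $m$ times the $m$th term. The maximum is at least the sum divided by $1+\log k$. With $\kappa_*=L^8\kappa/\eta^2$, we conclude that
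\begin{equation}\label{select}
m\text{ of the sets }B_1,\dots,B_k\text{ satisfy }\quad w(B_a\mid S)\ge\frac k{m\kappa_*}.
\end{equation}
Moreover, $S$ has positive $w$-weight in at least two of $B_0,\dots,B_k$.

\subsubsection*{Paths}

A \emph{step of cost $t$} between $x$ and $y$ is a provider $S$ for which we know that $p(x\mid S)\ge1/t$ and $p(y\mid S)\ge1/t$. A \emph{path} is a sequence of consecutive steps, with costs $t_1,t_2,\dots$, and its \emph{length} is $\lambda=\sum_lt_l^{1/3}$.

Estimating the ratio across step $l$ with error $\alpha t_l^{1/3}/\lambda$ takes $\tO(t_l^{1/3}\lambda^2/\alpha^2)$ queries. Hence the ratio of the masses of the endpoints can be estimated with error $\alpha$ using
\begin{equation}\label{path}
\tO(\lambda^3/\alpha^2)\text{ queries.}
\end{equation}

\subsubsection*{Working weights and probes}

We maintain a set $V$ of points known to have positive mass. For $x\in V$ we maintain numbers $\ell_x$ and $v_x$ with
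\begin{equation}\label{bounds}
\tau\le\ell_x\le p_x\le Dv_x,\qquad v_x\le u_x.
\end{equation}
They equal $\tau$ and $u_x$ when $x$ enters $V$. Afterwards $\ell_x$ only increases and $v_x$ only decreases. Both are zero outside $V$. The \emph{working weight} is $q=\ell+v$, and at all times $q_x\le p_x+u_x$. The absolute changes in $\ell$ and $v$, summed over all points and the whole procedure, total at most $3$.

To \emph{compare} a provider $S$ that meets $V$, we do three things.
\begin{enumerate}
\item Query $S$, adding each answer to $V$, until $L^2$ consecutive answers already belong to $V$. Then $p(V\mid S)\ge1/2$.
\item Keeping $V$ fixed, query $S$ until each point of $S\cap V$ has appeared $\lceil L^2/\alpha^2\rceil$ times. The resulting frequencies $f_x$ estimate $p(x\mid S)$ with error $\alpha/2$.
\item With the maximum and minimum taken over $y\in S\cap V$, let $\lambda_1=\max\ell_y/f_y$ and $\lambda_2=\min v_y/f_y$. For $x\in S\cap V$, replace $\ell_x$ by $\max(\ell_x,\lambda_1f_x/2)$ and $v_x$ by $\min(v_x,2\lambda_2f_x)$.
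\end{enumerate}
The estimated ratios are correct within a factor $2$, so \eqref{bounds} is preserved. After the update, $\ell_x/f_x\in[\lambda_1/2,\lambda_1]$ and $v_x/f_x\in[\lambda_2,2\lambda_2]$. Hence $q_x/p_x$ varies by a factor of at most $3$ on $S\cap V$. With the updated $q$, this gives
\begin{equation}\label{after}
p(x\mid S)\ge\frac{q(x\mid S)}6\ge\frac{\tau}{6q(S)},\qquad x\in S\cap V.
\end{equation}
The second stage therefore used $\tO\{q(S)/(\tau\alpha^2)\}$ queries. The first used at most $L^2$ queries per new point, plus $L^2$, and each new point raised $q$ by at least $\tau$.

Let $\mu_j=64^j\tau$, and let $J$ be the first index with $\mu_J\ge3$. Then $J<L$. A \emph{probe at level $i$} consists of comparing at most $64$ providers, each of which has $q(S)\le\mu_i$ when the probe begins. Let $\Delta$ be the total absolute change in $\ell$ and $v$ during the probe. The probe uses
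\begin{equation}\label{probe}
\tO\{(\mu_i+\Delta)/(\tau\alpha^2)\}\text{ queries.}
\end{equation}
We say that it \emph{succeeds} if $\Delta\le\mu_i$. In that case, by \eqref{after}, each probed provider gives a step of cost $12\cdot64^i$ between any two of its points that were in $V$. It also gives their ratio with error $\alpha$. At most $3/\mu_i$ probes at level $i$ fail, and none fails at level $J$.

\subsubsection*{Clusters and anchors}

A \emph{hub of level $j$} is a point $h\in V$ carrying the label $j$. One point may serve as several hubs. Each hub has a possibly empty \emph{cluster}, and the clusters are disjoint subsets of $V$. For each $x$ in the cluster of $h$, we store an estimate $\xi_x$ of $p_x/p_h$ and a path from $x$ to $h$ of length at most $\rho4^j$. Here $\rho$ is a sufficiently large absolute constant.

To \emph{transfer} the cluster of $h$ to a hub $h'$ of higher level, we estimate $p_h/p_{h'}$, multiply each $\xi_x$ by this estimate, and extend the paths. Every transfer below adds error $O(L\alpha)$. A point is transferred at most $J$ times, so all $\xi_x$ have error $O(L^2\alpha)\le\delta/2$.

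To keep the added error this small, we need the following fact. For any nonempty subset $A$ of a cluster of level $j$,
\begin{equation}\label{refresh}
p(A)/p_h\text{ can be estimated with error }O(\alpha)\text{ using }\tO(64^j/\alpha^2)\text{ queries.}
\end{equation}
Indeed, the learner can draw points $x\in A$ independently with probabilities proportional to $\xi_x$, without any query. The variable $p_x/(p_h\xi_x)$ lies in $[e^{-\delta},e^\delta]$ and has mean $p(A)/\{p_h\xi(A)\}$. By Hoeffding's inequality, its average over $\tO(\delta^2/\alpha^2)=\tO(1)$ draws is within $\alpha$ of this mean. For each draw, we estimate $p_x/p_h$ afresh along its path, using \eqref{path}. This proves \eqref{refresh}.

An \emph{anchor of level $i$} is a subset of $V$ contained in a provider that has been probed successfully at level $i$. One of its points is made a hub of level $i$. The probe gives the ratio of each of its points to this hub with error $\alpha$, and a step of cost $O(64^i)$. Anchors of the same level are disjoint, and $Z_i$ denotes their union. They may overlap clusters and anchors of other levels.

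We also maintain a graph $\Gamma_i$ whose vertices are the anchors of level $i$. Each edge carries an estimate, with error $3\alpha$, of the ratio of the two hubs. Edges are added by the greedy spanner rule of \citep{ADDJS}. Initially there are no anchors.

\subsubsection*{The initial stage}

Start with $V=\{x_0\}$, and make $x_0$ a hub of level $J$. Call a point \emph{undecided} if it is neither in $V$ nor flagged. While the undecided points have $u$-weight greater than $\eta/2$, do the following.

Group the undecided points by $\lfloor\log_2u_x\rfloor$. There are at most $L$ groups. Take the group of largest weight, and let $k$ be its size. If $k\ge2$, apply \eqref{select} to its singletons with $w=u$, obtaining $S$ and $m$ points. If $k=1$, take that point and any provider $S$ containing it. Let $s$ be the smallest value of $u(x\mid S)$ among the chosen points, and query $S$ a total of $\tO(1/s)$ times.

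Put each chosen point that appears in $V$, and flag the other chosen points. A flagged point satisfies
\[
p_x\le p(S)\,u(x\mid S)/100\le Du_x/100,
\]
as required.

When this loop ends, put the undecided points in $R$. Make each point of $V$ a hub of level $0$ whose cluster is the point itself.

\subsubsection*{Processing level $j$}

We process $j=0,\dots,J-1$ in turn. First, in each cluster of level $j$, flag and remove every $x$ such that $\xi_x/u_x\le\xi_y/(200u_y)$ for some $y$ in that cluster. These points satisfy (b). Afterwards,
\begin{equation}\label{flat}
p_x/u_x\text{ varies by a factor of at most }400\text{ within each cluster of level }j.
\end{equation}

All nonempty clusters of level $j$ are now \emph{active}, until they are transferred or flagged. A provider is \emph{light} if its current weight satisfies $q(S)\le\mu_j$. Two subsets of $V$ are \emph{adjacent} if they intersect or some light provider meets both.

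While the active clusters have total $u$-weight greater than $\eta/(2L)$, we make the first applicable move in the following list. If a probe fails, we abandon the move and return to the top of the list. When the loop ends, the points of the remaining active clusters are put in $R$.

\medskip\noindent{\bf Move 1.} Suppose that an active cluster, with hub $h$, is adjacent to at least $64$ other active clusters. Choose $64$ of them and probe the corresponding light providers at level $j$. Create a hub of level $j+1$ at $h$, and transfer all $65$ clusters to it. Each old hub is joined to $h$ by a path of length at most $2\rho4^j+3\cdot4^j$, along which we estimate its ratio to $h$. The new paths have length at most $(3\rho+3)4^j\le\rho4^{j+1}$.

\medskip\noindent{\bf Move 2.} Suppose that an active cluster, with hub $h$, is adjacent to an anchor of level $i>j$. If they do not intersect, probe the corresponding light provider at level $j$. We now have $x$ in the cluster and $z$ in the anchor that are equal or joined by a probed step. Estimate $p_h/p_x$ along the stored path. Together with the known ratios of $x$ to $z$ and of $z$ to the hub of the anchor, this transfers the cluster to that hub with added error $3\alpha$. The new paths have length at most $2\rho4^j+O(4^i)\le\rho4^i$.

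\medskip\noindent{\bf Move 3.} Otherwise, group the active clusters $B$ by $\lfloor\log_2u(B)\rfloor$. Take the group of largest weight, and let $k'$ be its size. In this group, choose a maximal collection $B_1,\dots,B_k$ of pairwise nonadjacent clusters. Since Move 1 does not apply, $k\ge k'/64$. Hence
\[
u(B_a)\ge\frac{\eta}{4L^2k'}\ge\frac{\eta}{L^3k}.
\]

If $k=1$, probe at level $J$ a provider that contains both $x_0$ and the hub of $B_1$, and transfer $B_1$ to $x_0$.

If $k\ge2$, let $w$ equal $u$ on $B_1\cup\dots\cup B_k$, equal $q$ on $\bigcup_{i>j}Z_i$, and vanish elsewhere. These two sets are disjoint because Move 2 does not apply. Select $S$ and $m$ clusters as in \eqref{select}. The provider $S$ meets some $B_a$, and it also meets either another $B_b$ or an anchor of level greater than $j$. It therefore cannot be light.

Let $i>j$ satisfy $\mu_{i-1}<q(S)\le\mu_i$, and put $Y=S\cap Z_i$. We take the first applicable case below.

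\smallskip\noindent\emph{Case A: $q(Y)<q(S)/2$.} Record the set $(S\cap V)\setminus Z_i$ and probe $S$ at level $i$. Make the recorded set a new anchor of level $i$.

\smallskip\noindent\emph{Case B: two anchors of level $i$ that meet $S$ are not within distance $L$ in $\Gamma_i$.} Probe $S$ at level $i$, and join these two anchors by an edge.

\smallskip
If neither case applies, use $\tO(1)$ queries to certify either $p(Y\mid S)\le1/50$ or $p(Y\mid S)\ge1/100$.

\smallskip\noindent\emph{Case C: $p(Y\mid S)\le1/50$ is certified.} Probe $S$ at level $i$. By \eqref{after}, the updated weights satisfy $q(Y\mid S)\le1/8$. In terms of the old weights, this gives $q(S)/2-\Delta\le\{q(S)+\Delta\}/8$. Thus $\Delta\ge q(S)/3>\mu_{i-1}/3$.

\smallskip\noindent\emph{Case D: $p(Y\mid S)\ge1/100$ is certified.} By \eqref{bounds},
\begin{equation}\label{envelope}
p(S)\le100\,p(Y)\le100Dq(S).
\end{equation}
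For each of the $m$ selected clusters, put $A_a=B_a\cap S$ and $s_a=\min\{1,u(A_a)/q(S)\}$. Since $w(S)\ge q(Y)\ge q(S)/2$, we have
\[
s_a\ge w(B_a\mid S)/2\ge k/(2m\kappa_*).
\]
Query $S$ a total of $\tO\{1/(\alpha^2\min_as_a)\}$ times. For each selected cluster, certify one of the two statements
\[
p(A_a\mid S)\le2\cdot10^{-7}s_a,\qquad p(A_a\mid S)\ge10^{-7}s_a.
\]

Under the first statement, \eqref{envelope} gives $p(A_a)/u(A_a)\le2\cdot10^{-5}D$. By \eqref{flat}, every point of $B_a$ then satisfies (b), and we flag the whole cluster.

Under the second statement, we transfer $B_a$. Let $h$ be its hub, and let $h'$ be the hub of any anchor of level $i$ that meets $S$. The queries just made give $p(A_a)/p(Y)$ with error $\alpha$. By \eqref{refresh}, we obtain $p(A_a)/p_h$ with error $O(\alpha)$. Because Case B does not apply, the stored ratios give $p_z/p_{h'}$ for every $z\in Y$ with error $(3L+1)\alpha$. They therefore give $p(Y)/p_{h'}$ with the same error. Combining the three estimates yields $p_h/p_{h'}$ with error $O(L\alpha)$.

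It remains to extend the paths. Let $x\in A_a$ and $z\in Y$ be the points of largest estimated mass in these two sets, and choose $h'$ to be the hub of the anchor containing $z$. Since $u\ge\tau$ everywhere and $q\ge\tau$ on $V$,
\[
|A_a|\le s_aq(S)/\tau,\qquad |Y|\le q(S)/\tau.
\]
Hence both $p(x\mid S)$ and $p(z\mid S)$ are at least $c\tau/q(S)\ge c\,64^{-i}$. Thus $S$ is a step of cost $O(64^i)$ between $x$ and $z$. The new paths run through $h$, $x$, $z$ and $h'$ and have length at most $2\rho4^j+O(4^i)\le\rho4^i$. This completes Case D and the list of moves.

\subsubsection*{Output and number of queries}

After level $J-1$, link each hub of level $J$ to $x_0$ by a probe at level $J$. Let $G$ be the union of the clusters of level $J$. Its points have estimates with error at most $\delta/2+\alpha\le\delta$, which proves (a). We checked (b) whenever a point was flagged. Finally, $u(R)\le\eta/2+J\eta/(2L)\le\eta$, which proves (c). The following counts also show that all loops terminate.

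\smallskip\noindent\emph{Anchors and edges.} Anchors of level $i$ are disjoint, and each had weight greater than $\mu_{i-1}/2$ when it was recorded. Since $q\le p+u$ at all times, there are at most $4/\mu_{i-1}$ of them. The graph $\Gamma_i$ has no cycle of length at most $L+1$. It therefore has at most twice as many edges as vertices. Otherwise it would contain a subgraph of minimum degree at least $3$, and hence a cycle of length at most $2\log_2n+2$.

\smallskip\noindent\emph{Hubs.} If $n_j$ is the number of hubs of level $j$, then
\[
n_0\le n,\qquad n_{j+1}\le n_j/65+4/\mu_j+1.
\]
It follows that $n_j=O(1/\mu_j)$.

\smallskip\noindent\emph{Probes.} At level $i$, there are $O(1/\mu_i)$ failed probes. Case C also occurs $O(1/\mu_i)$ times, since the changes $\Delta$ total at most $3$. Each successful probe in Moves 1 and 2 or Cases A and B removes a cluster of level $i$ or adds an anchor or an edge of level $i$. The alternative $k=1$ in Move 3 occurs at most $64$ times for each weight group and level. By \eqref{probe}, all probes together use $\tO\{1/(\tau\alpha^2)\}$ queries. Each test of $p(Y\mid S)$ is followed by Case C or by the removal of a cluster, so these tests use $\tO(1/\tau)$ queries.

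\smallskip\noindent\emph{Paths.} Each cluster of level $j$ is transferred at most once. By \eqref{path} and \eqref{refresh}, the measurements along its paths use $\tO(64^j/\alpha^2)$ queries. The total is $\tO(\sum_jn_j64^j/\alpha^2)=\tO\{1/(\tau\alpha^2)\}$.

\smallskip\noindent\emph{Selected providers.} Case D makes $\tO\{m\kappa_*/(k'\alpha^2)\}$ queries to $S$ and removes $m$ of the $k'$ active clusters in one weight group. For a fixed group and level, the ratios $m/k'$ sum to at most $1+\log n$. The total is thus $\tO(\kappa_*/\alpha^2)$. The same argument bounds the initial stage by $\tO(\kappa_*+1/\tau)$, since there $k=1$ occurs at most once per group and gives $s\ge\tau$.

\smallskip
Adding these bounds and substituting the values of $\alpha$ and $\kappa_*$ proves the lemma.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The lower bound is Lemma~\ref{lem:lower}. For the upper bound, first find a point $x_0$ of positive mass by querying at most $n$ providers that cover $[n]$. We then apply Lemma~\ref{lem:pass} at most $2L^2$ times, so all applications succeed with probability at least $2/3$.

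\subsubsection*{Finding a dominating guess}

Start with $u_x=1/n$, for which $D\le n$. Apply Lemma~\ref{lem:pass} with $\eta=1/100$ and $\delta=1/10$. Let $g$ be the distribution on $G$ proportional to the estimates, with $g=0$ if $G$ is empty. Define
\[
u'_x=\frac14\Big\{\frac1n+g_x+u_x\mathbf 1(x\in F)+100u_x\mathbf 1(x\in R)\Big\}.
\]
Then $u'_x\ge\tau$ and $u'([n])\le1$. On $F\cup R$ we have $p_x/u'_x\le D/25$, and on $G$ we have $p_x/u'_x\le4e^{1/5}<5$. After $L$ repetitions, we obtain a vector $u^*$ with $p\le5u^*$. This stage uses $\tO(\kappa+1/\tau)$ queries.

\subsubsection*{Covering all but a given mass}

Fix $\eta\in\{1/2,1/4,\dots\}$ with $\eta\ge\eps$, and put $\delta_\eta=\eps/(10\eta)$. Start with $u=u^*$ and $U=[n]$, and repeat the following $L$ times.
\begin{enumerate}
\item Apply Lemma~\ref{lem:pass} with $\eta$ and $\delta_\eta$. Store the estimates on $G$, and remove $G$ from $U$.
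\item Every $x\in F$ has $p_x\le u_x/20$. If $u_x\ge2\tau$, halve $u_x$. Otherwise $p_x<\tau$, so $p_x=0$; in that case store the estimate $0$ and remove $x$ from $U$.
\end{enumerate}
The inequalities $u\ge\tau$ and $p\le5u$ are preserved. Each repetition replaces $u(U)$ by at most $u(U)/2+\eta$. The final set $U_\eta$ thus satisfies $u(U_\eta)\le3\eta$ and $p(U_\eta)\le15\eta$. The number of queries is
\[
\tO\{(\kappa/\eta^2+1/\tau)\eta^2/\eps^2\}=\tO\{(\kappa+1/\tau)/\eps^2\}.
\]
We carry this out for every such $\eta$.

\subsubsection*{Combining the estimates}

For each $x$, let $\xi_x$ be the estimate of $p_x/p_{x_0}$ from the largest $\eta$ with $x\notin U_\eta$. Put $\xi_x=0$ if there is no such $\eta$. The points that use a given $\eta<1/2$ lie in $U_{2\eta}$, so they have mass at most $30\eta$. This bound is trivial for $\eta=1/2$. The smallest $\eta$ is less than $2\eps$. Hence
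\[
\sum_x|p_{x_0}\xi_x-p_x|\le\sum_\eta30\eta\cdot2\delta_\eta+30\eps\le C\eps\log(1/\eps).
\]
Normalizing $\xi$ to a distribution at most doubles this bound. Running the learner with $c\eps/\log(1/\eps)$ in place of $\eps$ gives total variation error at most $\eps$ and changes the number of queries only by logarithmic factors. We stop the learner if it exceeds the stated number of queries, which does not happen on the event of success.\qed

\section{Proofs for the examples}\label{app:examples}

Let $(\pi,\cA)$ be admissible in \eqref{kappa}, and write $\theta=\theta(\pi,\cA)$. The $\lfloor k/2\rfloor+1$ blocks with the fewest points have at most $2n/k$ points each. We call a heaviest point of each of these blocks its \emph{leader}. Every leader has mass at least $1/(4n)$.

The crossing probability of $S$ is at least $1-\max_a\pi(A_a\mid S)$. A provider containing two leaders therefore shows that
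\begin{equation}\label{crude}
k/\theta\le4nk.
\end{equation}
The leaders fall into at most $L_n=\log_2(4n)+2$ groups, within each of which the masses differ by a factor of at most $2$. If two leaders from one group are the only points of positive mass in a provider, then $\theta\ge1/3$ and $k/\theta\le3n$.

\subsection{Proof of Proposition \ref{prop:redundancy}}

Let $x$ be the lightest leader, and let $b=\lfloor k/2\rfloor\ge k/3$ be the number of other leaders. From the subfamily attached to $x$, choose at most $b$ providers that cover these leaders. If $S$ is one of them and contains $b_S$ leaders other than $x$, its crossing probability is at least $b_S\pi_x/\pi(S)$. Over the chosen providers, $\sum b_S\ge b$ and $\sum\pi(S)\le r+b\pi_x$. Hence
\[
\theta\ge\frac{b\pi_x}{r+b\pi_x}\ge\frac12\min\Big(1,\frac k{12rn}\Big)=\frac k{24rn}.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:tau}}

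For the lower bound, give mass $2\tau$ to each point of $Z$ and spread the rest uniformly on $X$. Take the $n/2$ singletons of $X$ as blocks, and add $Z$ to one of them. A pair has crossing probability at most $4n\tau$. A provider $\{x,x'\}\cup Z'$ has crossing probability at most $16/(n^2\tau)\le16n\tau$. Thus $\kappa\ge1/(32\tau)$.

For the upper bound, \eqref{crude} suffices when $k\le4L_n$. Otherwise some group contains more than $k/(2L_n)$ leaders. Take two of them, $x$ and $x'$. Their masses are at most $4L_n/k$. If one of them lies in $Z$, or if half of $Z$ has zero mass, then $\theta\ge1/3$.

In the remaining case, some $z\in Z$ has $2\tau\le\pi_z\le4/n$. The point $z$ is in a different block from one of $x$ and $x'$, say $x$. The provider $\{x,z\}$ gives
\[
\theta\ge\frac{2\tau}{4L_n/k+4/n}\ge\frac{c\tau k}{\log n}.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:graph}}

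Write $\iota=\iota(H)$. The lower bound is trivial if $\iota=1$. Otherwise, give mass $1/2$ to $o$ and mass $1/(2\iota)$ to each point of a largest independent set. Put these $\iota$ points in different blocks, and assign the other points to these blocks arbitrarily. An edge contains at most one point of positive mass, and a triple has crossing probability at most $4/\iota$. Thus $\kappa\ge\iota^2/4$.

For the upper bound, \eqref{crude} suffices when $k\le2(\iota+1)L_n$. Otherwise some group contains at least $\iota+2$ leaders. At least $\iota+1$ of these are vertices of $H$, so two of them form an edge. Then $k/\theta\le3n$.\qed

\end{document}
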